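# Decoupling of elastic waves by Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Xiao showed that two boundary conditions of linear elasticity split into separate conditions on the pressure and shear waves: the fourth kind on minimal surfaces, and the third kind on planes. We prove both statements by applying Stokes' theorem to three products. The proof needs no boundary regularity theory and no surface gradients or divergences. It applies directly to $H^1$ solutions and $C^2$ surfaces, and it also gives Liu and Xiao's two converse theorems. We show separately that the decoupled fields need not be the finite-energy acoustic and electromagnetic solutions.

## 1. The theorem

Let $\mu>0$, $3\lambda+2\mu>0$ and $\omega>0$. Put $k_p=\omega/\sqrt{\lambda+2\mu}$ and $k_s=\omega/\sqrt\mu$. For a displacement $U$ on an open set $\Omega\subset\mathbb R^3$, write
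$$v=-\operatorname{div}U,\qquad E=\operatorname{curl}U .$$
The Lamé system $\mu\Delta U+(\lambda+\mu)\nabla\operatorname{div}U+\omega^2U=0$ then reads
$$U=k_p^{-2}\nabla v+k_s^{-2}\operatorname{curl}E. \tag{1}$$
The two summands are the pressure and shear waves. Taking the divergence and curl of (1) gives
$$(\Delta+k_p^2)v=0,\qquad \operatorname{curl}\operatorname{curl}E=k_s^2E. \tag{2}$$
Since $\operatorname{div}E=0$, both are Helmholtz equations. Hence $v$, $E$ and $U$ are smooth inside $\Omega$.

Let $\Gamma$ be a relatively open $C^2$ piece of $\partial\Omega$, with $\Omega$ on one side and unit normal $\nu$ pointing into $\Omega$. Dot products are bilinear, and $\partial_X=X\cdot\nabla$. The shape operator is $SX=\partial_X\nu$ for tangent vectors $X$. The mean and Gaussian curvatures are $H=-\frac12\operatorname{tr}S$ and $K=\det S$. As $S$ is symmetric, $H=K=0$ means $S=0$. The traction is
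$$TU=\sigma(U)\nu=2\mu\,\partial_\nu U-\lambda v\,\nu+\mu\,\nu\wedge E,$$
where $\sigma(U)=\lambda(\operatorname{div}U)I+\mu(\nabla U+\nabla U^{\mathsf T})$.

**Theorem 1.** *Let $U$ solve (1) in $\Omega$ and be locally $H^1$ up to $\Gamma$.*

*(IV) If $H=0$ on $\Gamma$, then on $\Gamma$*
$$\nu\wedge U=0,\ \ \nu\cdot TU=0\quad\Longleftrightarrow\quad v=0,\ \ \nu\wedge\operatorname{curl}E=0 .$$

*(III) If $H=K=0$ on $\Gamma$, then on $\Gamma$*
$$\nu\cdot U=0,\ \ \nu\wedge TU=0\quad\Longleftrightarrow\quad \partial_\nu v=0,\ \ \nu\wedge E=0 .$$

The left sides are the boundary conditions of the fourth and third kind.

### Earlier work

Theorem 1 is due to Liu and Xiao [1, Theorems 2.1 and 2.3]; we use the numbering of their 2015 preprint. They take $\Gamma$ of class $C^{2,1}$ and invoke boundary regularity for elliptic systems to obtain $U\in H^3$. They then differentiate each boundary condition along $\Gamma$, using surface gradients and the surface divergence. Their converse for the third kind needs a further computation with the first fundamental form.

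Lai, Liu, Xiao and Xu [2] gave a variational treatment. It quotes the two key boundary implications from [1] (its Lemmas 3.1 and 3.2), and its decoupling theorems assume $U\in H^3$.

The shortest route I know from existing results is to replace the computations of [1] by classical formulas for the Günter derivative [3, 4]. For the third kind, the resulting identity is the familiar relation between Navier slip and tangential vorticity; see [5] for a pointwise version and [6] for a weak one. This route still uses surface calculus. It also needs boundary regularity, or a theory of negative-order traces, to reach the second-order conditions in Theorem 1.

### What is new

The proof below moves the tangential derivatives onto test fields, so no boundary condition is ever differentiated. Curvature enters only through the derivative of the test field. This removes elliptic boundary regularity, the one deep input of [1], together with the surface calculus. Besides interior smoothness, we use only the product rule, Stokes' theorem, the trace map $H^1\to L^2(\Gamma)$ and continuity of translations. Both directions of both equivalences follow for arbitrary $H^1$ solutions.

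Two ideas are borrowed. Identity (A) below is the classical symmetry of the Günter derivative [3, 4], which we derive from scratch. The use of (1) to exchange a condition on $U$ for a second-order condition comes from [1].

Section 2 contains the whole proof. Section 3 deduces the scattering form of the theorem and the converses. Section 4, which the proof does not use, shows that a natural stronger reading of the scattering form is false.

## 2. Proof of Theorem 1

### Meaning of the boundary conditions

The statement is local. After a rotation, take a small open cylinder $Q$ such that, near $\overline Q$, the surface $\Gamma$ is a graph over the $(x_1,x_2)$-plane and $\Omega$ lies above it. Extend $\nu$ independently of $x_3$. It is then a $C^1$ unit field, so $\operatorname{div}\nu=-2H$ on $\Gamma$.

For small $t>0$, the translate $U_t(x)=U(x+te_3)$ is a solution that is smooth across $\Gamma\cap Q$. As $t\downarrow0$, we have $U_t\to U$ in $H^1(\Omega\cap Q)$, and hence in $L^2(\Gamma\cap Q)$. A boundary condition $LU=0$ of order $m\le2$ in $U$ means that, in every such cylinder,
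$$\int_\Gamma LU_t\cdot\Phi\to0\qquad\text{for all }\Phi\in C_c^m(Q).$$

This agrees with the usual meanings.

* If the fields in the condition are $H^1$ or continuous up to $\Gamma$, their translates converge in $L^2(\Gamma\cap Q)$. The condition then says that the ordinary trace vanishes. This always covers $\nu\cdot U$ and $\nu\wedge U$. When $U\in H^3$, as in [1], it covers every condition in Theorem 1.
* For the traction and $V\in C^1_c(Q)$, integration by parts gives
$$\int_\Gamma TU_t\cdot V\to\int_\Omega\big(\omega^2U\cdot V-\sigma(U):\nabla V\big).$$
The limit is the variational definition of $TU$.

### Three identities

First let $U$ be a solution that is smooth across $\Gamma\cap Q$. Let $V$ be a vector field and $\varphi$ a function, both in $C_c^1(Q)$. Put
$$q(X,Y)=\nu\cdot\partial_XY-(\nu\cdot X)\operatorname{div}Y .$$
By the product rule,
$$\begin{aligned}
\nu\cdot\operatorname{curl}(U\wedge V)&=q(V,U)-q(U,V),\\
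\nu\cdot\operatorname{curl}(vV)&=(\nu\wedge\nabla v)\cdot V+v\,\nu\cdot\operatorname{curl}V,\\
\nu\cdot\operatorname{curl}(\varphi E)&=\varphi\,\nu\cdot\operatorname{curl}E-(\nu\wedge E)\cdot\nabla\varphi .
\end{aligned}$$
By Stokes' theorem, each left side has integral zero over $\Gamma$.

We rewrite the first term on each right side. Since $(\nu\wedge E)\cdot V=\nu\cdot\partial_VU-V\cdot\partial_\nu U$, we have
$$2\mu\,q(V,U)=2\mu(\partial_\nu U+\nu\wedge E+v\nu)\cdot V=\big(TU+(\lambda+2\mu)v\nu+\mu\,\nu\wedge E\big)\cdot V.$$
In the other two lines we substitute (1). The result is
$$\int_\Gamma\big(TU+(\lambda+2\mu)v\nu+\mu\,\nu\wedge E\big)\cdot V=2\mu\int_\Gamma q(U,V), \tag{A}$$
$$\int_\Gamma\big(\nu\wedge U-k_s^{-2}\,\nu\wedge\operatorname{curl}E\big)\cdot V=-k_p^{-2}\int_\Gamma v\;\nu\cdot\operatorname{curl}V, \tag{B}$$
$$\int_\Gamma\big(\nu\cdot U-k_p^{-2}\,\partial_\nu v\big)\varphi=k_s^{-2}\int_\Gamma(\nu\wedge E)\cdot\nabla\varphi . \tag{C}$$

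For an $H^1$ solution, we apply these to $U_t$ and let $t\downarrow0$. The right side of (A) converges to $2\mu\int_\Gamma q(U,V)$, because it contains no derivative of $U$. In (B) and (C) we take $V,\varphi\in C_c^2(Q)$. Then $\nu\cdot\operatorname{curl}V$ and $\nabla\varphi$ lie in $C^1_c(Q)$, so they are test functions for the first-order conditions $v=0$ and $\nu\wedge E=0$.

### The fourth kind

Suppose $\nu\wedge U=0$, so that $U=(\nu\cdot U)\nu$ on $\Gamma$. Take $V=\varphi\nu$. Then
$$q(U,V)=(\nu\cdot U)\big(\partial_\nu\varphi-\operatorname{div}(\varphi\nu)\big)=2H(\nu\cdot U)\varphi .$$
Thus (A) gives
$$\nu\wedge U=0\quad\Longrightarrow\quad \nu\cdot TU+(\lambda+2\mu)v=4\mu H\,\nu\cdot U. \tag{3}$$

If $H=0$, the left side of (IV) is therefore equivalent to the pair $\nu\wedge U=0$, $v=0$. When $v=0$, identity (B) shows that $\nu\wedge U=0$ if and only if $\nu\wedge\operatorname{curl}E=0$. This proves (IV).

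### The third kind

Suppose $\nu\cdot U=0$. Take $V=\Phi\wedge\nu$ with $\Phi\in C_c^1(Q)$. Since $\nu\cdot V=0$ throughout $Q$,
$$q(U,V)=\nu\cdot\partial_UV=-V\cdot SU .$$
Thus (A) gives
$$\nu\cdot U=0\quad\Longrightarrow\quad \nu\wedge TU+\mu\,\nu\wedge(\nu\wedge E)=-2\mu\,\nu\wedge SU. \tag{4}$$

Note that $\nu\wedge(\nu\wedge(\nu\wedge E))=-\nu\wedge E$. If $S=0$, the left side of (III) is therefore equivalent to the pair $\nu\cdot U=0$, $\nu\wedge E=0$. When $\nu\wedge E=0$, identity (C) shows that $\nu\cdot U=0$ if and only if $\partial_\nu v=0$. This proves (III). ∎

## 3. Scattering, and the converses

Let $D$ be a bounded Lipschitz domain with connected exterior $\Omega=\mathbb R^3\setminus\overline D$. Assume that $\partial D$ is, up to a null set, a finite union of open $C^2$ pieces, which we call faces. Let
$$U^{in}=\alpha_p\,d\,e^{ik_pd\cdot x}+\alpha_s\,d^\perp e^{ik_sd\cdot x},$$
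where $d$ and $d^\perp$ are orthogonal unit vectors.

Let $U=U^{in}+U^{sc}\in H^1_{loc}(\overline\Omega)$ be the total field for an obstacle of the third or fourth kind. That is, $U$ satisfies $\nu\cdot U=0$ or $\nu\wedge U=0$ on $\partial D$, respectively, and
$$\int_\Omega\sigma(U):\nabla V=\omega^2\int_\Omega U\cdot V \tag{5}$$
for all $V\in H^1(\Omega)$ of bounded support with the same constraint. The scattered field satisfies Kupradze's radiation condition. With $\hat x=x/|x|$, this is
$$\hat x\cdot\nabla v^{sc}-ik_pv^{sc}=O(|x|^{-2}),\qquad (\operatorname{curl}E^{sc})\wedge\hat x-ik_sE^{sc}=O(|x|^{-2}). \tag{6}$$

**Corollary 2** ([1, Propositions 2.1, 2.2 and Theorem 4.1]). *Suppose every face has $H=0$ (fourth kind) or $H=K=0$ (third kind). Then $v$ solves the Helmholtz equation with wavenumber $k_p$, and $(E,\operatorname{curl}E/(ik_s))$ solves Maxwell's equations with wavenumber $k_s$. The incident fields are*
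$$v^{in}=-ik_p\alpha_pe^{ik_pd\cdot x},\qquad E^{in}=ik_s\alpha_s(d\wedge d^\perp)e^{ik_sd\cdot x}.$$
*The scattered fields are radiating, $U$ is recovered by (1), and the following conditions hold on every face.*

| Kind | Acoustic condition | Electromagnetic condition |
|---|---|---|
| Fourth | $v=0$ (sound-soft) | $\nu\wedge\operatorname{curl}E=0$ (perfect magnetic conductor) |
| Third | $\partial_\nu v=0$ (sound-hard) | $\nu\wedge E=0$ (perfect electric conductor) |

*Proof.* The equations are (2), and the incident fields are $-\operatorname{div}U^{in}$ and $\operatorname{curl}U^{in}$. The two parts of (6) are the Sommerfeld and Silver–Müller conditions. Theorem 1 gives the table. ∎

**Corollary 3** ([1, Theorems 2.2 and 2.4]). *Suppose that either*

* *$H\neq0$ almost everywhere and both sides of (IV) hold on every face, or*
* *$K\neq0$ almost everywhere and both sides of (III) hold on every face.*

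*Then $U=0$ on $\partial D$, so $U$ is also the total field of the rigid obstacle $D$.*

*Proof.* Implications (3) and (4) were proved with no curvature assumption. In the first case $U$ is normal, and (3) gives $H\,\nu\cdot U=0$. In the second case $U$ is tangential, and (4) gives $SU=0$, where $S$ is invertible almost everywhere. In both cases $U=0$ on $\partial D$. ∎

## 4. The limitation at edges

The decoupled systems in Corollary 2, like those stated in [1], impose no condition at the edges of $D$. One might expect $v$ and $E$ to be the usual solutions of locally finite energy, which are unique. If so, $\alpha_s=0$ would force $E\equiv0$. The next proposition shows that this fails.

The mechanism is known. Kostrov [7] found it for a wedge (see also [8]), and Costabel and Dauge [9] for eigenvalue problems in nonconvex polyhedra. We give a proof for plane waves and bounded obstacles, using a standard Runge-type duality argument.

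**Proposition 4.** *Let $D$ be a convex polyhedron of the third or fourth kind, and fix $\omega>0$. Let $U_d$ be the total field for the incident pressure wave $d\,e^{ik_pd\cdot x}$. Then $\operatorname{curl}U_d\not\equiv0$ for almost every $d\in\mathbb S^2$.*

Write $k=k_p$. We use two standard facts of acoustic scattering [10, Chapter 9], [11, Chapter 2].

1. For $f\in L^2(\Omega)$ of bounded support, the equation $(\Delta+k^2)w=f$ with zero Dirichlet or Neumann data has a radiating weak solution $w\in H^1_{loc}(\overline\Omega)$.
2. Its far field
$$w^\infty(\xi)=\frac1{4\pi}\int_{|x|=R}\big(w\,\partial_{\hat x}e^{-ik\xi\cdot x}-e^{-ik\xi\cdot x}\,\partial_{\hat x}w\big)\qquad(R\text{ large})$$
is real-analytic on $\mathbb S^2$. If $w^\infty\equiv0$, then $w$ vanishes near infinity (Rellich's lemma).

*Proof.* Suppose that $A=\{d:\operatorname{curl}U_d\equiv0\}$ is not a null set. For $d\in A$, equation (1) gives $\nabla v_d=k^2U_d$, so $v_d\in H^2_{loc}(\overline\Omega)$. By Corollary 2, $v_d$ is then a weak solution of the Helmholtz equation with incident part $-ike^{ikd\cdot x}$. It has zero Dirichlet data (fourth kind) or zero Neumann data (third kind). All scalar problems below carry this same boundary condition.

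Let $B_1\Subset B_2\Subset B_3\Subset B_4$ be small balls centred at the midpoint of an edge, and put $\Omega_j=\Omega\cap B_j$. In cylindrical coordinates $(r,\theta,z)$ about the edge, $\Omega_4=B_4\cap\{0<\theta<\Theta\}$, where $\pi<\Theta<2\pi$.

*Step 1: an estimate.* Let $u$ lie in $X=\operatorname{span}\{v_d:d\in A\}$. Then $W=\nabla u$ satisfies (5) and the boundary constraint. The matrix $\nabla W$ is symmetric, so
$$\sigma(W):\nabla\overline W\ge\min(2\mu,\,2\mu+3\lambda)\,|\nabla W|^2 .$$
Test (5) with $\chi^2\overline W$, where $\chi\in C_c^\infty(B_2)$ is real and equals $1$ on $B_1$. The Cauchy–Schwarz inequality gives $\|\nabla^2u\|_{L^2(\Omega_1)}\le C\|\nabla u\|_{L^2(\Omega_2)}$. The same cutoff argument for the Helmholtz equation gives $\|\nabla u\|_{L^2(\Omega_2)}\le C\|u\|_{L^2(\Omega_3)}$. The constants do not depend on $u$. Hence every element of the closure of $X$ in $L^2(\Omega_3)$ lies in $H^2(\Omega_1)$.

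*Step 2: a function outside that closure.* Let $\beta=\pi/\Theta\in(\frac12,1)$, and let $J_\beta$ be the Bessel function. Put $s=J_\beta(kr)\sin\beta\theta$ in the Dirichlet case and $s=J_\beta(kr)\cos\beta\theta$ in the Neumann case.

Then $s\in H^1(\Omega_4)$, and $s$ satisfies the Helmholtz equation and the boundary condition on the two faces. It is a weak solution up to the edge, because its flux through $r=\varepsilon$ is $O(\varepsilon^\beta)$. However, $s\notin H^2(\Omega_1)$, since $\partial_r^2s$ has exact order $r^{\beta-2}$.

By Step 1, there is therefore an $f\in L^2(\Omega_3)$, extended by zero, such that
$$\int_\Omega fv_d=0\quad(d\in A),\qquad \int_{\Omega_3} fs\neq0 .$$

*Step 3: a contradiction.* Let $w$ be the radiating solution with source $f$. Apply Green's formula to $w$ and $v_d$ in $\Omega\cap\{|x|<R\}$. The contribution of $v_d^{sc}$ on $|x|=R$ tends to zero as $R\to\infty$, since $w$ and $v_d^{sc}$ are both radiating. This leaves
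$$0=\int_\Omega fv_d=4\pi ik\,w^\infty(-d)\qquad(d\in A).$$
Since $A$ is not null, analyticity gives $w^\infty\equiv0$.

The compact set $\overline D\cup\overline{B_3}$ is star-shaped, so its complement is connected. By Rellich's lemma and analytic continuation, $w=0$ on that complement. Hence $w$ is an admissible test function in the equation for $s$. Also $s$, cut off between $B_3$ and $B_4$, is admissible in the equation for $w$. Therefore
$$\int_{\Omega_3}fs=\int_{\Omega_4}\big(k^2ws-\nabla w\cdot\nabla s\big)=0,$$
contrary to the choice of $f$. ∎

Thus the two waves decouple on every admissible face, but an edge can still convert one into the other. The applications to inverse problems in [1] are not treated here. Where they quote results about finite-energy acoustic or electromagnetic solutions, Proposition 4 shows that an additional argument is needed. For direct uniqueness proofs by reflection, see [12, 13].
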